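\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp bounds for the intrinsic volumes of ball bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the intrinsic volumes of an intersection $K$ of congruent balls in terms of its inradius and its circumradius. If $L$ is the lens with the same inradius as $K$ and $S$ is the spindle with the same circumradius, then
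\[
V_j(S)\leq V_j(K)\leq V_j(L),\qquad j=1,\dots,n,
\]
and neither bound is attained by any other body. This proves two conjectures of K.~Bezdek. The corresponding inequalities hold also in spherical and hyperbolic space. For the upper bound, $K$ is replaced by a curved version of a form body, which is compared with the lens through the probability of being hit by a randomly rotated convex set. The lower bound is obtained in a dual way.
\end{abstract}

\maketitle

\section{Introduction}

For a number $\rho>0$ and a nonempty set $X\subset\R^n$, $n\geq2$, consider the set
\begin{equation*}
K=\bigcap_{x\in X}B_\rho(x),
\end{equation*}
where $B_\rho(x)$ is the closed ball with radius $\rho$ and centre $x$. If $K$ has interior points it is called a \emph{$\rho$-ball body}, or a \emph{$\lambda$-convex body} with $\lambda=1/\rho$. A smooth convex body is of this form exactly when its principal curvatures are at least $1/\rho$. The inner parallel bodies of $K$ are obtained by shrinking the balls:
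\begin{equation}\label{eq:inner}
K_t=\{y: B_t(y)\subseteq K\}=\bigcap_{x\in X}B_{\rho-t}(x),\qquad 0\leq t\leq\rho.
\end{equation}

Two ball bodies play a special role. For $0<r\leq\rho$, the \emph{lens} $L(r)$ is the intersection of two balls of radius $\rho$ whose centres are at distance $2(\rho-r)$. It has inradius $r$. For $0<R\leq\rho$, the \emph{spindle} $S(R)$ is the intersection of all balls of radius $\rho$ that contain two given points at distance $2R$. It has circumradius $R$. In this paper we show that these bodies are extremal for every intrinsic volume.

Recall that the \emph{intrinsic volumes} $V_j$ of a convex body are defined by the Steiner formula
\begin{equation*}
|K+B_t(0)|=\sum_{j=0}^n\omega_{n-j}t^{n-j}V_j(K),
\end{equation*}
where $\omega_k$ is the volume of the unit ball in $\R^k$ (see~\cite{Schneider}). Thus $V_n$ is the volume, $2V_{n-1}$ is the perimeter and $V_1$ is a multiple of the mean width. By monotonicity, the ball minimizes $V_j$ when the inradius is given and maximizes it when the circumradius is given. For general convex bodies and $j\geq2$ there are no bounds in the opposite directions. For a $\rho$-ball body $K$ with inradius $r$ and circumradius $R$, Bezdek~\cite{Bezdek} conjectured that
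\begin{align}
V_j(K)&\leq V_j(L(r)),\label{eq:conjL}\\
V_j(K)&\geq V_j(S(R))\label{eq:conjS}
\end{align}
for all $1\leq j\leq n$. The following cases have been established.

\begin{theorem}[Bezdek, Drach and Tatarko]\label{thm:known}
Inequality~\eqref{eq:conjL} holds for $j=n$ \cite{Bezdek}, for $j=n-1$ \cite{DT1} and for $j=1$ \cite{DT2}. Inequality~\eqref{eq:conjS} holds for $j=n$ \cite{Bezdek} and for $j=1$ \cite{DT2}.
\end{theorem}

For the other indices, non-sharp bounds are given in~\cite{Bezdek}, and~\eqref{eq:conjL} is proved in~\cite{DT2} under a symmetry assumption on $K$. The perimeter bound of~\cite{DT1} holds in all spaces of constant curvature. Borisenko's related conjecture, which compares volume with perimeter, was recently proved in~\cite{DT3} (see also~\cite{DST}). To our knowledge, \eqref{eq:conjL} has remained open for $2\leq j\leq n-2$ and~\eqref{eq:conjS} for $2\leq j\leq n-1$.

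The known cases are special. Volume and mean width are integrals over the sphere of directions, and the perimeter is a sum over the facets. The other intrinsic volumes of a finite intersection of balls receive contributions from faces of lower dimension, most of which have no counterpart on the lens.

One step of our argument resembles Larson's proof~\cite{Larson} of a sharp bound for the perimeter of inner parallel bodies. There one fixes an inner parallel body, writes down the largest convex set from which it can arise, and appeals to monotonicity under inclusion. We take a similar step for the innermost parallel body $K_r$, with supporting balls in place of supporting half-spaces. The following is the first main result.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a $\rho$-ball body with inradius $r$ and circumradius $R$. Then
\begin{equation*}
V_j(S(R))\leq V_j(K)\leq V_j(L(r)),\qquad j=1,\dots,n.
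\end{equation*}
For each $j$, equality holds on the left only if $K$ is congruent to $S(R)$, and on the right only if $K$ is congruent to $L(r)$.
\end{theorem}

We deduce this from a stronger statement, which holds in $\M^n=\R^n$, $\Sph^n$ or $\Hyp^n$. Ball bodies, lenses and spindles are defined as before, with $\rho<\pi/2$ on the sphere. Fix a point $o\in\M^n$, let $O(n)$ act as the group of isometries fixing $o$, and let $\nu$ be its Haar probability measure. For a compact set $A$ and a closed set $C$ put
\begin{equation*}
p(A,C)=\nu\{g\in O(n): gC\cap A\neq\emptyset\}.
\end{equation*}
The role of $V_j$ is taken by the quermassintegral $Q_j(A)$, the invariant measure of the set of $(n-j)$-planes that meet $A$.

\begin{theorem}\label{thm:hitting}
Let $K\subset\M^n$ be a $\rho$-ball body with inradius $r$ and circumradius $R$. Let $L(r)$ and $S(R)$ be centred at $o$, and let $C$ be any closed convex set.
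\begin{enumerate}
\item[(i)] If $B_r(o)\subseteq K$, then $p(K,C)\leq p(L(r),C)$.
\item[(ii)] If $K\subseteq B_R(o)$, then $p(K,C)\geq p(S(R),C)$.
\end{enumerate}
Moreover, $Q_j(S(R))\leq Q_j(K)\leq Q_j(L(r))$ for $j=1,\dots,n$, with the same cases of equality as in Theorem~\ref{thm:main}.
\end{theorem}

The same argument gives bounds for convex bodies without any curvature condition.

\begin{corollary}\label{cor:shell}
Let $K\subset\R^n$ be a convex body with $B_r(0)\subseteq K\subseteq B_R(0)$, where $0<r<R$, and let $1\leq j\leq n$.
\begin{enumerate}
\item[(i)] If $r$ is the inradius of $K$, then $V_j(K)\leq V_j(\{x\in B_R(0):|x_1|\leq r\})$.
\item[(ii)] If $R$ is the circumradius of $K$, then $V_j(K)\geq V_j(\conv(B_r(0)\cup\{\pm Re_1\}))$.
\end{enumerate}
In both cases equality holds only if the two bodies are congruent.
\end{corollary}

Theorem~\ref{thm:main} goes beyond Theorem~\ref{thm:known} already in $\R^3$, where it gives
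\begin{equation*}
|\partial K|\geq 4\pi\rho\Bigl(R-\sqrt{\rho^2-R^2}\,\arcsin\frac R\rho\Bigr).
\end{equation*}
By~\eqref{eq:inner} it also yields $V_j(K_t)\leq V_j(L(r)_t)$ for $0\leq t<r$, an upper bound to go with the lower bound of~\cite{Larson}. Note that the theorem is not a consequence of an inclusion. A Reuleaux triangle of width $\rho$ is wider than the lens with the same inradius, and its diameter is smaller than that of the spindle with the same circumradius.

Two ingredients are borrowed. The reduction to finitely many contact points and the estimate for spherical Voronoi cells (Lemma~\ref{lem:voronoi}) underlie the proofs of Theorem~\ref{thm:known}; arguments of this kind go back to Linhart~\cite{Linhart} and to Bezdek and Schneider~\cite{BezdekSchneider}. The new ingredients are Lemma~\ref{lem:test} and the averaging in Proposition~\ref{prop:compare}, which treat all $j$ and all three geometries at once.

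\subsection{Notation and preliminaries}

The distance in $\M^n$ is denoted by $d$. A closed set is \emph{convex} if it contains the shortest segment between any two of its points that are not antipodal. A \emph{convex body} is a compact convex set with interior points, which on the sphere is required to lie in an open hemisphere. Formula~\eqref{eq:inner} remains valid in $\M^n$.

We identify the tangent space at $o$ with $\R^n$ and write $\exp$ for the exponential map at $o$. The unit sphere $\Sph^{n-1}$ of the tangent space carries the uniform probability measure $\sigma$, and $\angle(u,v)\in[0,\pi]$ is the angle between two nonzero vectors. We use the following elementary facts.
\begin{itemize}
\item By the law of cosines, if two sides of a triangle are fixed, then the third is a strictly increasing function of the opposite angle. A right triangle with legs $s,t$ and hypotenuse $c$ satisfies $c^2=s^2+t^2$, $\cos c=\cos s\cos t$ or $\cosh c=\cosh s\cosh t$, according to the geometry.
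\item Consequently, for $0<a<\rho$ and $u\in\Sph^{n-1}$,
\begin{equation}\label{eq:ball}
B_\rho(\exp(-au))=\{\exp(sv): v\in\Sph^{n-1},\ 0\leq s\leq\varphi_a(\angle(v,u))\},
\end{equation}
where $\varphi_a$ is continuous and strictly increasing on $[0,\pi]$. We have $\varphi_a(0)=\rho-a$, and $\varphi_a(\pi/2)<\rho$ is the second leg of the right triangle with hypotenuse $\rho$ and leg $a$.
\item Let $\tau(s)=s$, $\tan s$ or $\tanh s$, according to the geometry. The \emph{projective model} $\exp(sv)\mapsto\tau(s)v$, defined for $s<\pi/2$ on the sphere, maps geodesic segments to line segments and commutes with $O(n)$.
\end{itemize}

A $k$-plane is a complete totally geodesic submanifold of dimension $k$, and a $0$-plane is a point. The space of $k$-planes carries an isometry invariant Radon measure $\mu_k$, unique up to a factor and positive on nonempty open sets~\cite{Santalo}. For a compact set $A$ we put $Q_j(A)=\mu_{n-j}\{E:E\cap A\neq\emptyset\}$. Three properties of $Q_j$ are needed.
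\begin{itemize}
\item By Crofton's formula~\cite{Santalo,Schneider}, $Q_j(K)=c_{n,j}V_j(K)$ for all convex bodies $K\subset\R^n$, with $c_{n,j}>0$. Thus Theorem~\ref{thm:hitting} contains Theorem~\ref{thm:main}.
\item By the invariance of $\mu_{n-j}$ and Fubini's theorem,
\begin{equation}\label{eq:fubini}
Q_j(A)=\int p(A,E)\,d\mu_{n-j}(E).
\end{equation}
\item If $K\subsetneq K'$ are convex bodies, then $Q_j(K)<Q_j(K')$. Indeed, the $(n-j)$-planes that meet the interior of $K'$ and miss $K$ form a nonempty open set.
\end{itemize}

We call a set $U\subset\Sph^{n-1}$ \emph{balanced} if it is finite and $0\in\conv U$. For such a set,
\begin{equation*}
\theta_U(v):=\min_{u\in U}\angle(v,u)\leq\frac\pi2\qquad\text{for all }v\neq0.
\end{equation*}
A balanced set with two elements is an antipodal pair. The next lemma is classical.

\begin{lemma}\label{lem:contact}
Let $B_a(o)$ be a ball of smallest radius containing a compact set $X$, and assume that $0<a\leq\rho$. Then there is a balanced set $U$ with $\exp(au)\in X$ for all $u\in U$.
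\end{lemma}

\begin{proof}
The set $U_0=\{u\in\Sph^{n-1}:\exp(au)\in X\}$ is compact. If $0\notin\conv U_0$, there is a vector $v$ with $\langle v,u\rangle>0$ on $U_0$. Moving $o$ slightly in the direction $v$ decreases its distance to all points of $X$ near $\exp(aU_0)$, while the other points of $X$ stay at distance less than $a$. This contradicts the minimality of $a$. Hence $0\in\conv U_0$, and Carath\'eodory's theorem provides $U$.
\end{proof}

Finally, let $f\colon[0,\pi/2]\to(0,\infty)$ be continuous, with $f<\pi/2$ on the sphere. For a balanced set $U$ define the compact set
\begin{equation*}
M_U=\{\exp(sv): v\in\Sph^{n-1},\ 0\leq s\leq f(\theta_U(v))\},
\end{equation*}
and abbreviate $M_u=M_{\{u,-u\}}$. The sets $M_u$ are rotated copies of $M:=M_{e_1}$. If $M$ is convex we call it the \emph{body of revolution} with \emph{profile} $f$. It is \emph{oblate} if $f$ is nondecreasing and \emph{prolate} if $f$ is nonincreasing. By~\eqref{eq:ball}, the lens $L=L(r)$ with $r<\rho$ is oblate with profile $\varphi_{\rho-r}$. We shall see that the spindle is prolate. Figure~\ref{fig:bodies} shows both cases.

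\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.55]
\begin{scope}
\foreach \k in {90,270}
\draw[thick,rotate=\k,domain=-90:90,samples=61]
plot (\x:{sqrt(1-0.36*sin(\x)*sin(\x))-0.6*cos(\x)});
\draw[dashed] (0,0) circle (0.4);
\node at (0,-1.05) {$L$};
\end{scope}
\begin{scope}[shift={(1.9,0)}]
\foreach \k in {30,150,270}
\draw[thick,rotate=\k,domain=-60:60,samples=41]
plot (\x:{sqrt(1-0.36*sin(\x)*sin(\x))-0.6*cos(\x)});
\draw[dashed] (0,0) circle (0.4);
\node at (0,-1.05) {$L_U$};
\end{scope}
\begin{scope}[shift={(4,0)}]
\foreach \k in {90,270}
\draw[thick,rotate=\k,domain=-90:90,samples=61]
plot (\x:{sqrt(1-0.36*cos(\x)*cos(\x))-0.6*abs(sin(\x))});
\draw[dashed] (0,0) circle (0.8);
\node at (0,-1.05) {$S$};
\end{scope}
\begin{scope}[shift={(6.1,0)}]
\foreach \k in {30,150,270}
\draw[thick,rotate=\k,domain=-60:60,samples=41]
plot (\x:{sqrt(1-0.36*cos(\x)*cos(\x))-0.6*abs(sin(\x))});
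\draw[dashed] (0,0) circle (0.8);
\node at (0,-1.05) {$S_U$};
\end{scope}
\end{tikzpicture}
\caption{A lens, a spindle, and the associated sets for a balanced set $U$ of three directions in $\R^2$. The set $S_U$ need not be convex.}
\label{fig:bodies}
\end{figure}

\section{Proof of the main result}

The argument has two parts. First we fix the inball of $K$, together with a balanced set $U$ of contact directions, and find the largest ball body compatible with these data. It turns out to be $L_U$. Dually, when the circumball is fixed, $K$ must contain $S_U$. Then we show that among all balanced sets $U$ an antipodal pair is extremal. This second part uses nothing about $L$ and $S$ except that one is oblate and the other prolate.

The first lemma is the counterpart for ball bodies of~\cite[Lemma~2.1]{Larson}.

\begin{lemma}\label{lem:largest}
Let $0<r<\rho$, let $L=L(r)$ and let $U$ be balanced. Among the $\rho$-ball bodies that contain $B_r(o)$ and have the points $\exp(ru)$, $u\in U$, on their boundary there is a largest one, namely
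\begin{equation}\label{eq:LU}
L_U=\bigcap_{u\in U}B_\rho\bigl(\exp(-(\rho-r)u)\bigr).
\end{equation}
Every $\rho$-ball body with inradius $r$ that contains $B_r(o)$ belongs to this class for some balanced set $U$.
\end{lemma}

\begin{proof}
Put $a=\rho-r$. The identity~\eqref{eq:LU} follows from~\eqref{eq:ball} and the monotonicity of $\varphi_a$, and it shows that $L_U$ belongs to the class.

Let $K\supseteq B_r(o)$ be a $\rho$-ball body, and let $X$ be the compact set of all $x$ with $K\subseteq B_\rho(x)$. Then $X\subseteq B_a(o)$. If $\exp(ru)\in\partial K$, some $x\in X$ satisfies $d(x,\exp(ru))=\rho=a+r$. Equality in the triangle inequality forces $x=\exp(-au)$. Hence every member of the class is contained in $L_U$.

Now suppose that $K$ has inradius $r$. By~\eqref{eq:inner}, $X$ is not contained in any ball of radius less than $a$. Lemma~\ref{lem:contact} gives a balanced set $U$ with $\exp(-au)\in X$ for $u\in U$. The points $\exp(ru)$ then lie in $K$ and on the boundary of a ball containing $K$, so they lie on $\partial K$.
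\end{proof}

\begin{remark}
In $\R^n$, as $\rho\to\infty$ the set~\eqref{eq:LU} increases to $\bigcap_{u\in U}\{x:\langle x,u\rangle\leq r\}$. This is the $r$-fold dilate of the form body with normals $U$, the type of set for which equality holds in~\cite{Larson}.
\end{remark}

\begin{lemma}\label{lem:smallest}
Let $0<R<\rho$ and $b=\varphi_R(\pi/2)$. The spindle $S=S(R)$ is prolate with profile $f(\theta)=\varphi_b(\pi/2-\theta)$. If $U$ is balanced, then every $\rho$-ball body that contains the points $\exp(Ru)$, $u\in U$, contains $S_U$.
\end{lemma}

\begin{proof}
Let $M_U$ be the sets defined by this $f$. Note that $f(0)=R$ and $f(\pi/2)=\rho-b$. By~\eqref{eq:ball}, $M$ is the intersection of the balls $B_\rho(\exp(-b\xi))$ over all unit vectors $\xi\perp e_1$. Each of these balls contains $\exp(\pm Re_1)$, so $S\subseteq M$. It therefore suffices to prove that a ball $D=B_\rho(x)$ which contains $\exp(Ru)$ for all $u\in U$ also contains $M_U$. Taking $U=\{\pm e_1\}$ then gives $S=M$.

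We first claim that $d(o,x)\leq b$. We may assume $x\neq o$. Since $U$ is balanced, there is $u\in U$ such that the angle at $o$ between $x$ and $\exp(Ru)$ is at least $\pi/2$. The right triangle with legs $d(o,x)$ and $R$ thus has hypotenuse at most $\rho$, and the claim follows. Consequently $B_{\rho-b}(o)\subseteq D$.

Let $v\in\Sph^{n-1}$ and $\theta=\theta_U(v)$. Write $v=\cos\theta\,u+\sin\theta\,\xi$ with $u\in U$ and a unit vector $\xi\perp u$. The curve
\begin{equation*}
\gamma(t)=\exp\bigl(f(t)(\cos t\,u+\sin t\,\xi)\bigr),\qquad0\leq t\leq\pi/2,
\end{equation*}
is an arc of a circle $\Gamma$ with radius $\rho$ and centre $x'=\exp(-b\xi)$. It stays on one side of the line through $o$ and $x'$, so it is contained in a half circle. Its endpoints $\exp(Ru)$ and $\exp((\rho-b)\xi)$ belong to $D$.

We use the standard fact that $D$ then contains the whole arc (compare~\cite{BLNP}). This is clear if $x=x'$. Otherwise the law of cosines at $x'$ shows that $\Gamma\cap D$ is connected. It contains no pair of diametrically opposite points, since these would be at distance $2\rho$ and force $x=x'$. So $\Gamma\cap D$ is an arc shorter than a half circle, and it contains $\gamma$.

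In particular $\exp(f(\theta)v)\in D$. As $D$ is convex and contains $o$, we conclude that $M_U\subseteq D$.
\end{proof}

We come to the second part, in which $M_U$ is compared with $M$. The following estimate says that a random direction is closer to a balanced set than to an antipodal pair. It is known (see~\cite{Bezdek,BezdekSchneider}), and we include the proof.

\begin{lemma}\label{lem:voronoi}
If $U$ is balanced and $0<t<\pi/2$, then
\begin{equation*}
\sigma\{\theta_U\leq t\}\geq\sigma\{\theta_{\{\pm e_1\}}\leq t\}.
\end{equation*}
The inequality is strict if $U$ has at least three elements.
\end{lemma}

\begin{proof}
Put $m(t)=\int_0^t\sin^{n-2}s\,ds$, so that the right-hand side equals $m(t)/m(\pi/2)$. For $u\in U$ let $P_u=\{v\in\Sph^{n-1}:\angle(v,u)=\theta_U(v)\}$. These cells cover the sphere and overlap in null sets. The cell $P_u$ is an intersection of hemispheres that contain $u$ in their interior, and it lies in the hemisphere centred at $u$. In polar coordinates $(\theta,\xi)$ about $u$ it is therefore given by $\theta\leq\ell(\xi)$, with $0<\ell\leq\pi/2$. We have
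\begin{equation*}
m(\min\{t,\ell\})\geq\frac{m(t)}{m(\pi/2)}\,m(\ell),
\end{equation*}
with equality only if $\ell=\pi/2$. Integrating in $\xi$ and summing over $u\in U$ gives the inequality. In the case of equality every cell has measure $1/2$, so $U$ has two elements.
\end{proof}

In~\cite{Larson} the proof is finished by placing the extremal set inside a homothetic copy of the inner parallel body. Here no single copy of $L$ need contain $L_U$. The next lemma provides a substitute: for the purpose of meeting a given convex set, $L_U$ behaves as a subset of a lens whose axis depends on that set.

\begin{lemma}\label{lem:test}
Let $M\subset\R^n$ be a body of revolution with profile $f$. Let $C\subset\R^n$ be a closed convex set whose nearest point $q$ to the origin satisfies $\min f<|q|\leq\max f$, and put $w=q/|q|$. Let $u\in\Sph^{n-1}$ satisfy $\langle u,w\rangle\geq0$, let $u'$ lie on the shortest arc from $w$ to $u$, and let $U$ be a balanced set containing $u$.
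\begin{enumerate}
\item[(i)] If $M$ is oblate and $C$ misses $M_u$, then $C$ misses both $M_U$ and $M_{u'}$.
\item[(ii)] If $M$ is prolate and $C$ meets $M_u$, then $C$ meets both $M_U$ and $M_{u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with three observations. Since $C$ is convex,
\begin{equation}\label{eq:nearest}
\langle y,w\rangle\geq|q|\qquad\text{for all }y\in C.
\end{equation}
Next, for any unit vector $v$ the body $M_v$ is convex and symmetric with respect to both $v^\perp$ and $\R v$. It therefore contains its orthogonal projections onto these subspaces, which means that
\begin{equation}\label{eq:cylinder}
|\langle x,v\rangle|\leq f(0)\quad\text{and}\quad|x-\langle x,v\rangle v|\leq f(\pi/2)\qquad\text{for all }x\in M_v.
\end{equation}
Finally, $u'=\alpha w+\beta u$ with $\alpha,\beta\geq0$. Since $|u'|=1$ and $\langle u,w\rangle\geq0$, we have $\alpha+\beta\geq1$ and $\beta\leq1$.

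(i) The sets $M_U$ and $M_{u'}$ lie in the ball $B=B_{f(\pi/2)}(0)$, so we need only consider points $y\in C\cap B$. The set $C\cap B$ is convex and contains $q$. It misses $u^\perp$, because $u^\perp\cap B\subseteq M_u$. As $\langle q,u\rangle\geq0$, it follows that $\langle y,u\rangle>0$. Since $y\notin M_u$, we obtain
\begin{equation*}
|y|>f(\angle(y,u))\geq f(\theta_U(y)),
\end{equation*}
so $y\notin M_U$.

By~\eqref{eq:nearest} we have $\langle y,w\rangle>f(0)$. Hence $y\notin M_w$ by~\eqref{eq:cylinder}, that is, $|y|>f(\angle(y,w))$. Moreover $\langle y,u'\rangle\geq\min\{\langle y,u\rangle,\langle y,w\rangle\}>0$, since $\alpha+\beta\geq1$. Thus
\begin{equation*}
\angle(y,u')\leq\max\{\angle(y,u),\angle(y,w)\}<\pi/2.
\end{equation*}
The monotonicity of $f$ gives $|y|>f(\angle(y,u'))$, so $y\notin M_{u'}$.

(ii) Let $y\in C\cap M_u$. By~\eqref{eq:nearest} and~\eqref{eq:cylinder},
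\begin{equation*}
f(\pi/2)<|q|\leq\langle y,w\rangle\leq\langle y,u\rangle\langle u,w\rangle+f(\pi/2).
\end{equation*}
Hence $\langle y,u\rangle>0$, and $\phi:=\angle(y,u)$ is less than $\pi/2$. It follows that $|y|\leq f(\phi)\leq f(\theta_U(y))$, so $y\in M_U$.

Now put $z=\alpha w+\beta\cos\phi\,y/|y|$. Then
\begin{equation*}
|u'-z|=\beta\sin\phi\leq\sin\phi<1,
\end{equation*}
which implies that $z\neq0$ and $\angle(z,u')\leq\phi$. Since $z$ is a nonnegative combination of $q$ and $y$, a positive multiple $y'$ of $z$ lies on the segment $[q,y]\subseteq C$. As $|q|\leq|y|$, we get
\begin{equation*}
|y'|\leq|y|\leq f(\phi)\leq f(\angle(y',u')).
\end{equation*}
Thus $y'\in C\cap M_{u'}$.
\end{proof}

Averaging over the rotations that fix $w$ reduces everything to Lemma~\ref{lem:voronoi}.

\begin{proposition}\label{prop:compare}
Let $M\subset\M^n$ be a body of revolution with nonconstant profile $f$, let $U$ be balanced and let $K$ be a convex body. Let $C$ be a closed convex set and $1\leq j\leq n$.
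\begin{enumerate}
\item[(i)] If $M$ is oblate and $K\subseteq M_U$, then $p(K,C)\leq p(M,C)$ and $Q_j(K)\leq Q_j(M)$.
\item[(ii)] If $M$ is prolate and $K\supseteq M_U$, then $p(K,C)\geq p(M,C)$ and $Q_j(K)\geq Q_j(M)$.
\end{enumerate}
In both cases $Q_j(K)=Q_j(M)$ only if $K$ is congruent to $M$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:goal}
\begin{aligned}
p(M_U,C)&\leq p(M,C)\quad\text{if $M$ is oblate,}\\
p(M_U,C)&\geq p(M,C)\quad\text{if $M$ is prolate,}
\end{aligned}
\end{equation}
and that these inequalities are strict when $U$ has at least three elements and
\begin{equation}\label{eq:between}
\min f<\dist(o,C)<\max f.
\end{equation}

If $\dist(o,C)\leq\min f$, both probabilities equal $1$. If $\dist(o,C)>\max f$, both vanish. In the remaining case we intersect $C$ with the ball of radius $\max f$ about $o$, which changes neither probability, and pass to the projective model. This preserves convexity and replaces $f$ by $\tau\circ f$. We may thus assume that $\M^n=\R^n$ and that $C$, $q$ and $w$ are as in Lemma~\ref{lem:test}.

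For $0\leq\theta\leq\pi/2$, let $F(\theta)$ be the probability that $C$ meets $M_{\cos\theta\,w+\sin\theta\,\xi}$, where $\xi$ is uniformly distributed on $\Sph^{n-1}\cap w^\perp$. By the statements about $M_{u'}$ in Lemma~\ref{lem:test}, $F$ is nondecreasing if $M$ is oblate and nonincreasing if $M$ is prolate.

For $v\in\Sph^{n-1}$ let $u(v)$ be a point of $U$ nearest to $v$, with ties broken by a fixed ordering of $U$. The nearest point of $gC$ to the origin has direction $gw$, and $\langle u(gw),gw\rangle\geq0$. Consider
\begin{equation*}
I=\nu\{g: gC\cap M_{u(gw)}\neq\emptyset\}=\nu\{g:C\cap M_{g^{-1}u(gw)}\neq\emptyset\}.
\end{equation*}
The statements about $M_U$ in Lemma~\ref{lem:test}, applied to $gC$, show that $p(M_U,C)\leq I$ in the oblate case and $p(M_U,C)\geq I$ in the prolate case.

To compute $I$, replace $g$ by $gh$, where $h$ is uniformly distributed on the stabilizer of $w$. This does not change the distribution of $g$. The vector $g^{-1}u(gw)$ becomes $h^{-1}g^{-1}u(gw)$, which for fixed $g$ is uniformly distributed among the unit vectors at angle $\theta_U(gw)$ from $w$. Therefore
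\begin{equation*}
I=\int_{\Sph^{n-1}}F(\theta_U(v))\,d\sigma(v)=\int_0^1\sigma\{F\circ\theta_U>s\}\,ds.
\end{equation*}
For the balanced set $\{\pm e_1\}$ we have $M_{u(v)}=M$ for all $v$, and the same computation gives
\begin{equation*}
p(M,C)=\int_0^1\sigma\{F\circ\theta_{\{\pm e_1\}}>s\}\,ds.
\end{equation*}
The set $\{F>s\}$, when nonempty, is an interval containing $\pi/2$ in the oblate case and containing $0$ in the prolate case. The level sets of $\theta_U$ and $\theta_{\{\pm e_1\}}$ are null sets. Lemma~\ref{lem:voronoi} now gives $I\leq p(M,C)$ in the oblate case and $I\geq p(M,C)$ in the prolate case. This proves~\eqref{eq:goal}.

Assume in addition~\eqref{eq:between}, and let $\angle(u,w)=\theta\leq\pi/2$. If $f(\theta)\geq|q|$, then $q\in M_u$. So $F=1$ near the endpoint of $[0,\pi/2]$ at which $f$ is largest. On the other hand, \eqref{eq:cylinder} gives
\begin{equation*}
\langle x,w\rangle\leq f(0)\cos\theta+f(\pi/2)\sin\theta\qquad\text{for all }x\in M_u.
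\end{equation*}
Near the other endpoint the right-hand side is less than $|q|$, so $F=0$ there by~\eqref{eq:nearest}. Hence, for every $s\in(0,1)$, the interval $\{F>s\}$ has one endpoint in $(0,\pi/2)$. If $U$ has at least three elements, the strict inequality in Lemma~\ref{lem:voronoi} applies for every such $s$, and~\eqref{eq:goal} is strict.

Since $p(\cdot,C)$ is monotone under inclusion, \eqref{eq:goal} gives the inequalities for $p(K,C)$, and~\eqref{eq:fubini} gives those for $Q_j(K)$. The $(n-j)$-planes that satisfy~\eqref{eq:between} form a nonempty open set. Thus $Q_j(K)=Q_j(M)$ is possible only if $U$ is an antipodal pair. In that case $M_U$ is a convex body congruent to $M$, and the strict monotonicity of $Q_j$ yields $K=M_U$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:hitting}, and with it that of Theorem~\ref{thm:main}. Since $Q_j$ is invariant under isometries, we may assume that $B_r(o)\subseteq K$ when proving the upper bound, and that $K\subseteq B_R(o)$ when proving the lower bound.

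Let $B_r(o)\subseteq K$. If $r=\rho$, then $K=B_\rho(o)=L(\rho)$. If $r<\rho$, Lemma~\ref{lem:largest} gives a balanced set $U$ with $K\subseteq L_U$. The lens is oblate with a strictly increasing profile, so Proposition~\ref{prop:compare}(i) applies.

Let $K\subseteq B_R(o)$. By Lemma~\ref{lem:contact} there is a balanced set $U$ with $\exp(Ru)\in K$ for all $u\in U$. If $R<\rho$, then $K\supseteq S_U$ by Lemma~\ref{lem:smallest}, and Proposition~\ref{prop:compare}(ii) applies. If $R=\rho$ and $x\neq o$, then for some $u\in U$ the angle at $o$ between $x$ and $\exp(\rho u)$ is at least $\pi/2$, so $d(x,\exp(\rho u))>\rho$. Thus $B_\rho(o)$ is the only ball of radius $\rho$ containing $K$, and $K=B_\rho(o)=S(\rho)$. This proves both theorems.

Corollary~\ref{cor:shell} follows from the same proposition, with other profiles. For~(i) we use the classical fact that the centre of a largest ball in a convex body lies in the convex hull of the points where this ball touches the boundary~\cite{BonnesenFenchel}. It gives a balanced set $U$ such that $\langle x,u\rangle\leq r$ for all $x\in K$ and $u\in U$. The body $M=\{x\in B_R(0):|x_1|\leq r\}$ is oblate with profile $f(\theta)=\min\{R,r/\cos\theta\}$, and
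\begin{equation*}
K\subseteq B_R(0)\cap\bigcap_{u\in U}\{x:\langle x,u\rangle\leq r\}=M_U.
\end{equation*}

For~(ii), Lemma~\ref{lem:contact} with $\rho=R$ gives a balanced set $U$ such that $Ru\in K$ for all $u\in U$. Put $\theta_0=\arccos(r/R)$. The body $M=\conv(B_r(0)\cup\{\pm Re_1\})$ is prolate, with profile $f(\theta)=r/\cos(\theta_0-\theta)$ for $\theta\leq\theta_0$ and $f(\theta)=r$ for $\theta\geq\theta_0$. Moreover,
\begin{equation*}
M_U=\bigcup_{u\in U}\conv(B_r(0)\cup\{Ru\})\subseteq K.
\end{equation*}
In both cases Proposition~\ref{prop:compare} and Crofton's formula give the inequality and its case of equality.

\end{document}
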